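# Blockchain platform with provably fair proof-of-work for analog Hamiltonian optimisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analog Hamiltonian optimisers have been proposed as mining hardware for blockchains, but without a proof that they lead to a fair or secure ledger. We give a proof-of-work whose puzzle can be posed as an Ising or an XY minimisation. We analyse it in the random oracle model, against miners with unlimited computation and perfect optimisers for any Hamiltonian containing up to $k$ copies of the hash function. A header is verified deterministically with $k+1$ hash evaluations, whatever the difficulty, and no secure protocol can use fewer. The yield of blocks is linear in the hardware used, and honest mining is optimal up to a factor $1+o(1)$. The ledger is consistent and live against an adversary holding almost half of the mining power. We do not claim that any existing optimiser outperforms digital hardware on this puzzle.

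---

A blockchain lets parties who do not trust one another maintain a common record of transactions [1]. The right to extend the record is won by a proof-of-work (POW) [2]. In Bitcoin every hash evaluation is an independent draw in a lottery, so a miner's share of the blocks found equals its share of the hardware. Both decentralisation and the security proof of the ledger [3] rest on this property.

Kalinin and Berloff [4] proposed moving the work to analog Hamiltonian optimisers, such as quantum annealers and networks of condensates. In their scheme the content of a block is hashed into a coupling matrix, and a spin configuration is accepted if it improves on a classical heuristic. They argued that this would make the ledger faster and more decentralised, but gave no bound on what a dishonest owner of an optimiser can achieve.

Later work has addressed parts of the problem. Amin *et al.* [5] ran a blockchain on quantum annealers, with probabilistic validation that itself needs an annealer. Singh *et al.* [6] used boson sampling, with statistical validation and economic penalties. Ofelimos [7] has a full security analysis, but its miners run a prescribed digital search under a hardness assumption.

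The closest result is that of Barhoush and Movassagh [8], who use the Yamakawa–Zhandry puzzle [9] on fault-tolerant quantum computers. They obtain deterministic classical verification and a lower bound on quantum work that is tight up to a constant factor. Their metered puzzle demands a fixed effort, so it is not a lottery. Its proofs grow with the difficulty, and the analysis of the ledger is left open. For ordinary hash lotteries, quantum search is known to make rewards superlinear [10].

Here we obtain all of these missing properties for Hamiltonian optimisers: a lottery with linear rewards, a work bound with the exact leading constant, proofs and verification that do not grow with the difficulty, and a security theorem for the ledger. To our knowledge no earlier POW for analog or quantum hardware has been shown to have them together. Our hardware model differs from that of [8], and we do not settle the corresponding questions for quantum computers.

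Section 1 explains why the obvious designs fail. Section 2 gives the spin Hamiltonians and the model of their solvers. Section 3 presents the protocol and its guarantees, and Section 4 concludes. The proofs are in the Supplementary material.

## 1. Blockchain and proof-of-work in the presence of optimisers

We model the hash function $H$ as a random oracle [11], that is, a public table of independent uniform entries. A fair POW should bound the expected number of blocks of every strategy by the honest yield from the same hardware. There are three obstacles.

*Choice of the instance.* Suppose that each coupling is a $b$-bit hash of its own transaction, as in the basic case of [4]. A miner who writes the transactions can set each coupling in about $2^b$ trials. It can thus reproduce the transaction-dependent part of a matrix that it has already solved.

*Reuse of a solution.* One can try to make a lottery by hashing the spin configuration. However, a configuration that clears an energy threshold by a margin still clears it after a few spin flips. One run then supplies many draws.

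*Optimisation of the lottery.* An optimiser can be given the hash function itself. If a proof is checked with at most $k$ hash evaluations, a perfect optimiser holding $k$ copies of $H$ wins in one run, by minimising the indicator of rejection. A larger verifier is not automatically safe either. For a length-preserving $H$, a device holding one copy can invert $H\circ H$ one layer at a time.

## 2. Hard computational problems for POW and a model of their solvers

As in [4], we consider quadratic unconstrained binary optimisation (QUBO) and quadratic continuous optimisation (QCO). Both minimise $\mathbf z^{\dagger}Q\mathbf z$ for a real symmetric matrix $Q$, with $z_i=\pm1$ in QUBO and $|z_i|=1$ in QCO.

Our puzzle asks for a $\nu$-bit nonce on which a given circuit outputs only zeros. We use the standard encoding of logic in ground states [12]. Write the circuit with $g$ half adders,
$$b_1+b_2=b_3+2b_4,$$
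where $b_3$ is the XOR and $b_4$ the AND of the inputs. Represent a bit by $b=(1+\sigma_0\sigma)/2$, with a reference spin $\sigma_0$. Negation changes a sign, and constants are $\pm\sigma_0$.

A half adder then becomes $\sigma_1+\sigma_2-\sigma_3-2\sigma_4-\sigma_0=0$, and a zero output becomes $\sigma+\sigma_0=0$. Let $c_{\alpha i}$ be the coefficients of these equations. The QUBO energy, on $N=\nu+2g+1$ spins, is
$$E(\sigma)=\frac14\sum_\alpha\Big(\sum_i c_{\alpha i}\sigma_i\Big)^2. \tag{1}$$
For QCO we store each spin in the chirality of a frustrated triangle [13]:
$$E'(\mathbf z)=\sum_i|z_*+z_i+z_i'|^2+\frac1{12}\sum_\alpha\Big|\sum_i c_{\alpha i}(z_i-z_i')\Big|^2 . \tag{2}$$

**Proposition.** *Suppose that a solution exists. Then both energies have minimum zero, and the following hold.*

1. *Any configuration with $E<1$ or $E'\le1/144$ yields a solution.*
2. *A Gibbs sample of (1) at inverse temperature $\beta$ fails with probability at most $7g\,2^{\nu}e^{-\beta}$.*
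3. *For $g\ge\nu$ there is also a QUBO on $g\,\mathrm{polylog}\,g$ spins whose Gibbs samples yield a solution except with probability $2^{-g}$. This holds at a fixed positive temperature and with a fixed relative error allowed in every coupling.*

**Ideal optimisers.** For the security analysis we grant miners much more than QUBO and QCO. In a *run*, a miner specifies a finite ordered set of configurations and an arbitrary energy function. The only restriction is that the energy of each configuration can be computed by reading at most $k'$ entries of $H$, possibly adaptively, where $1\le k'\le k$. The optimiser returns the first global minimiser.

The run costs $k'$ *gates*, the number of copies of $H$ built into the Hamiltonian. The parameter $k$ bounds the size of the largest device. The number of other spins, their connectivity and their precision are unrestricted. This is a relativised NP oracle [14] with a bounded number of oracle gates. Its answer can depend on the entire table.

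**Thermal optimisers.** A Gibbs sample is the minimiser of $\beta E(\sigma)$ minus independent Gumbel variables, one per configuration [15]. The model therefore covers equilibrium sampling at any temperature, as well as random errors in the energy function that are independent of $H$.

**Digital computers.** Miners may also make *direct queries* to single entries of $H$, and all other computation is free. An *operation* is a run or a direct query. A run is said to *read* the entries used to evaluate the configuration that it returns. The *record* lists the operations, their answers, and the entries read together with their values.

## 3. Laying out the optimisers on a blockchain

Let $\kappa$ be the security parameter, choose $n,d\le\kappa$, and put $q=2^{-n}$ and $p=2^{-d}$. Entries of $H$ have $2\kappa$ bits. They are indexed by $(j,u,a)$, where $0\le j\le k$, $u\in\{0,1\}^{\ell}$ and $a\in\{0,1\}^{\kappa}$. Define
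$$
\begin{aligned}
f(u)&=\text{the first } n \text{ bits of } H(1,u,0),\\
a(u)&=\text{the last }\kappa\text{ bits of } H(1,u,0)\oplus\cdots\oplus H(k,u,0),\\
G(u)&=H\big(0,u,a(u)\big).
\end{aligned}\tag{3}
$$
The *name* of $u$ is the last $\kappa$ bits of $G(u)$.

A header $u$ contains the name of its parent, the Merkle root of its transactions, a $\kappa$-bit salt, and a nonce of $\nu=n+\lceil\log_2(\ell+\kappa)\rceil$ bits. The Merkle tree also uses names, and a flag bit distinguishes its nodes from headers.

A string $u$ is a *ticket* if $f(u)=0$. A header is a *block* if it is a ticket and $G(u)$ begins with $d$ zeros. Checking this takes exactly $k+1$ evaluations of $H$, which by Section 1 is the least possible.

In an honest attempt, the miner draws a fresh salt and minimises (1) or (2) for the circuit of $f$, at a cost of one gate. It then evaluates $G$ digitally. A miner without an optimiser draws a fresh salt and tests one nonce directly. Following a puzzle with a hash filter is a familiar design [7, 16]. What is new is the filter (3) and the analysis against optimisers.

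An operation *touches* $u$ if it reads some entry $(j,u,a)$. We require a miner to touch a header before publishing it, which costs at most one query. Let $M\ge k$ bound the total number of gates and direct queries of all parties. Let $u_1,u_2,\dots$ be the distinct strings touched, in order of first reading. Let $\mathcal F_i$ consist of:

- all parties' random coins and all entries with $j\ge1$;
- the record up to and including the operation that first touches $u_i$;
- the values $G(u_1),\dots,G(u_{i-1})$.

**Theorem 1 (optimisers cannot bias the lottery).** *For every strategy one can define strings $\xi_i$ such that $\xi_i$ is uniform given $\mathcal F_i,\xi_1,\dots,\xi_{i-1}$, and*
$$\mathbb E\,\#\{i: G(u_i)\ne\xi_i\}\le 2kM\,2^{-\kappa}.$$

Thus $G$ behaves as a freshly sampled hash even on strings selected by an optimiser. The theorem does not use the definition of a ticket, so it applies to other puzzles too. It remains to count tickets. A run touches at most $k'$ of them, but its answer also carries information about configurations that were not returned, and this could guide a digital search.

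**Theorem 2 (one gate, one ticket).** *Suppose that all runs together use at most $W$ gates. Designate at most $T$ direct queries, each before it is answered. Let $V$ be the number of tickets first touched by a designated query. Then, for $0\le\theta<1/(kq)$,*
$$\mathbb E\,(1+\theta)^V\le(1+q\theta)^T(1-kq\theta)^{-W/k}. \tag{4}$$
*Moreover, a miner with $W$ gates and $T$ direct queries finds on average at most*
$$p\,\big[(1+q)W+qT\big]+2kM\,2^{-\kappa} \tag{5}$$
*blocks.*

Honest mining with a reliable device yields $p$ blocks per gate and $pq$ per digital trial, at an overhead of $k$ queries per ticket. It therefore attains (5) up to a factor $1+O(kq)$ and terms exponentially small in $\kappa$. To this accuracy, one device of $k$ gates is worth $k$ devices of one gate, and miners find no more blocks by merging. This is a precise form of the decentralisation anticipated in [4].

For the ledger we use $R$ synchronous rounds at fixed difficulty, as in [3]. At the start of a round each honest miner selects a longest valid chain that it knows. Any block it finds reaches all honest miners, with its chain, by the next round. The adversary sees honest messages at once and may withhold its own blocks or deliver them selectively.

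In each round the honest miners make $T_h$ digital trials and $W_h$ optimiser attempts. Their devices may be imperfect: each attempt independently performs the ideal run with probability $\eta$ and otherwise returns nothing. The adversary has $W_a$ ideal gates and $T_a$ direct queries per round. Put
$$\mu=p(\eta W_h+qT_h),\qquad \gamma=\mu(1-\mu),$$
$$A=W_a+qT_a+\frac{2qR\,(W_h+W_a)}{L},$$
where $L$ is the confirmation time in rounds.

**Theorem 3 (security of the ledger).** *Let $kq\le\frac12$, $0<\varepsilon\le\frac12$, $L\ge8/\varepsilon$ and $pA\le(1-\varepsilon)\gamma$. Except with probability*
$$3R^2e^{-\varepsilon^2\gamma L/96}+10M^2\,2^{-\kappa}, \tag{6}$$
*every chain selected by an honest miner in a round $r$ has two properties.*

1. *Its blocks first touched before round $r-L$ belong to every chain selected by an honest miner from round $r$ on.*
2. *If $r>L$, it contains an honest block found in round $r-L$ or later.*

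When $\mu\ll1$ and $qR/L\ll\eta$, the hypothesis reduces to an honest majority of mining power, $W_a+qT_a<\eta W_h+qT_h$, with a small margin. This is the threshold of Bitcoin, and it holds for any mixture of analog and digital miners.

For instance, take $k=10^4$, $n=64$, $\kappa=256$ and $M=2^{90}$. A header is checked with $10\,001$ hashes, $kq<10^{-15}$, and the second term of (6) is below $2^{-72}$.

## 4. Conclusions

A puzzle that fits on an optimiser, followed by a suitable hash that is one gate too large for it, gives a POW with linear rewards and the honest-majority security of Bitcoin. The leading constant in the work bound and the number of hashes in verification are both optimal.

The result has limits. The random oracle model ignores attacks on the internal structure of a concrete hash. The solver model covers ground states and classical Gibbs states, and it excludes coherent quantum queries such as those of Grover's algorithm. A bound $k$ on device size must be assumed, although Section 1 shows that no POW can do without one. Transaction signatures need separate protection.

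Finally, we have not shown that a physical device reaches equilibrium quickly on (1) or (2). Security does not depend on this. If optimisers prove slower than digital hardware, miners will use direct queries and Theorem 3 still applies.

## Supplementary material

**Proof of the Proposition.** Each form $\sum_ic_{\alpha i}\sigma_i$ is an even integer, and $\sum_i|c_{\alpha i}|\le6$. Hence $E$ is an integer, and it vanishes exactly on correct computations with zero output.

For QCO, rotate so that $z_*=1$. Setting $z_i=\overline{z_i'}=e^{2\pi \mathrm i\sigma_i/3}$ gives $E'=E(\sigma)$, so the minimum is zero. Now let $E'\le\delta^2$ with $\delta=1/12$, and write $S=z_i+z_i'$ and $D=z_i-z_i'$. Then $|S+1|\le\delta$, the vector $D$ is perpendicular to $S$, and $|D|^2=4-|S|^2$. It follows that
$$\big|S/|S|+1\big|\le2\delta,\qquad \big||D|-\sqrt3\big|\le2\delta .$$
So $|D-\mathrm i\sqrt3\,\sigma_i|\le6\delta$, where $\sigma_i$ is the sign of $\mathrm{Im}\,D$. For every $\alpha$,
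$$\sqrt3\,\Big|\sum_ic_{\alpha i}\sigma_i\Big|\le\sqrt{12}\,\delta+36\,\delta<2\sqrt3 .$$
Every form therefore vanishes, which proves part 1.

For part 2, fix $\sigma_0$ and the nonce. Given its inputs, the four output states of a half adder have total weight at most $1+3e^{-\beta}$. A correct computation with nonzero output has weight at most $e^{-\beta}$. The states with $E\ge1$ thus have total weight at most
$$2^\nu\big[(1+3e^{-\beta})^g-1+e^{-\beta}\big].$$
This is at most $7g2^\nu e^{-\beta}$ when $3ge^{-\beta}\le1$, and otherwise the claim is trivial. The partition function is at least one.

Part 3 uses two published results.

- There are systematic binary codes of constant rate, with linear-size encoding circuits, that can be decoded efficiently from a constant fraction $\Delta$ of errors [17].
- A circuit of size $g$ with input $y$ can be converted efficiently into $\Lambda=g\,\mathrm{polylog}\,g$ constraints, each on $O(1)$ input and auxiliary bits. An accepted $y$ extends to an assignment satisfying all of them. If $y$ is at relative distance at least $\Delta$ from every accepted input, every extension violates at least $\rho\Delta\Lambda$ constraints, for a constant $\rho>0$ [18, 19].

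Apply the second result to the circuit that accepts exactly the encodings of solutions, taking $\Lambda\ge g$. Write each constraint in the form (1) with its own ancillas. The number of spins and $\sum_{ij}|Q_{ij}|$ are at most $C\Lambda$ for a constant $C$. The energy is at least the number of violated constraints, so every state with $E<\rho\Delta\Lambda$ decodes to a solution.

Relative errors up to $\rho\Delta/(4C)$ shift each energy by at most $\rho\Delta\Lambda/4$. The failure probability is therefore at most $2^{C\Lambda}e^{-\beta\rho\Delta\Lambda/2}$, which is below $2^{-\Lambda}$ for a large enough constant $\beta$. ∎

**Locality of a minimiser.** With all coins fixed, the execution is a function of the table $H$.

**Lemma.** *(a) Let two tables differ only on a set $U$ of entries. If an operation reads no entry of $U$ under either table, its answer is the same under both.*

*(b) Fix all entries except one entry $e=(j,u,a)$. Suppose that, for some value of $e$, the string $u$ is first touched by an operation that does not read $e$. Then for every value of $e$, either the record is the same up to and including that operation, or $u$ is first touched by an operation that reads $e$. In particular, $u$ is touched for every value of $e$.*

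*Proof.* Part (a) is clear for a direct query. For a run, each of the two returned configurations has the same energy under both tables. If they were different, each would have to precede the other in the order by energy and then by position.

For (b), compare with the given execution. If the records first differ at or before the given operation, then by (a) the new execution reads $e$ at that point. The earlier operations are common to both executions and do not touch $u$. ∎

**Proof of Theorem 1.** The argument changes one entry at a time, in the spirit of sensitivity bounds for bounded-width formulas [20]. Call $u$ *spoiled* if the first operation that touches it reads $e_u=(0,u,a(u))$.

*Step 1: spoiled strings are rare.* Let $r$ be the number of entries of the form $(0,u,\cdot)$ read by the first operation that touches $u$. This operation reads at most $k$ entries, so it misses at least $r$ of the $k$ entries $(j,u,0)$ with $j\ge1$. Let $B_j$ be the event that $u$ is spoiled and $(j,u,0)$ is missed. On $B_j$ we have $r\ge1$, and
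$$\mathbf 1[u\text{ spoiled}]\le\sum_{j=1}^k \frac{\mathbf 1[B_j]}{r},$$
where a term is zero outside $B_j$.

Fix $j$, the coins, and all entries except $(j,u,0)$. Suppose that $B_j$ occurs for some value of this entry. By the Lemma, $u$ is then touched for every value. All values in $B_j$ give the same record up to the first touch, and hence the same $r$ addresses.

As the entry varies, $a(u)$ is uniform, so it is one of these addresses with probability $r2^{-\kappa}$. Averaging over what was fixed gives
$$\mathbb E\big(\mathbf 1[B_j]/r\big)\le2^{-\kappa}\Pr[u\text{ touched}].$$
At most $M$ strings are touched. Summing over $j$ and $u$,
$$\mathbb E\,\#\{\text{spoiled strings}\}\le kM2^{-\kappa}. \tag{7}$$

*Step 2: the other values are nearly uniform.* Let $\delta_i$ be the total variation distance between the uniform law and the law of $G(u_i)$ given $\mathcal F_i$. Put $\delta_i=0$ if $u_i$ does not exist. By convexity, $\mathbb E\delta_i$ can only increase if we also condition on every entry except $e_{u_i}$. We do so, and sum over strings $u$ in place of indices $i$.

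Fix $u$, the coins, and all entries except $e_u$. The position of $e_u$ depends only on entries with $j\ge1$, and all values $G(u')$ with $u'\ne u$ are now fixed. Let $\lambda$ be the fraction of values of $e_u$ for which $u$ is touched and not spoiled.

If $\lambda=0$, the contribution of $u$ is at most the probability that it is spoiled. If $\lambda>0$, the Lemma shows that these values share one record up to the first touch, and that every other value spoils $u$. Given that common record, $G(u)$ is uniform on a set of density $\lambda$, at distance $1-\lambda$ from uniform. The contribution is then at most
$$\lambda(1-\lambda)+(1-\lambda)\le2(1-\lambda),$$
which is twice the probability that $u$ is spoiled. By (7), $\sum_i\mathbb E\delta_i\le2kM2^{-\kappa}$.

*Step 3: coupling.* Given $\mathcal F_i$ and $G(u_i)$, draw $\xi_i$ with fresh randomness from a maximal coupling with the uniform law. Then $\Pr[\xi_i\ne G(u_i)]=\mathbb E\delta_i$. The earlier $\xi$'s are functions of $\mathcal F_i$ and independent randomness, so conditioning on them changes nothing. ∎

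**Proof of Theorem 2.** We adapt Razborov's encoding proof [21] of Håstad's switching lemma [22]. Fix the coins and all of $H$ except the values $f(u)$.

Consider triples consisting of a table $f$, a subset $D$ of the $V(f)$ counted tickets, and an arbitrary $n$-bit string for each member of $D$. Let $f'$ be $f$ with these strings written over the zeros on $D$. We encode the triple by $f'$ and a list of $|D|$ hints.

Replay the execution starting from $f'$. To *restore* a member of $D$ means to reset its value to zero.

- At a direct query that touches an unrestored member, give a hint, restore the member, and answer the query.
- At a run, compute the answer from the current table. If it touches an unrestored member, give as a hint the position of the first such reading among the at most $k'$ entries read. Restore that member and repeat the run. Proceed once the answer touches no unrestored member.

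By induction, the answers with which we proceed are those of the true execution. Indeed, an unrestored member has not yet been touched in the true execution, and its first touch there is a designated direct query. The true answer of the present run therefore avoids all unrestored members. So does the replayed answer, and part (a) of the Lemma shows that they agree.

Each member of $D$ is restored, at the latest, at its own direct query. Hence $f'$ and the hints determine $D$, $f$ and the overwriting strings, so the encoding is injective.

Give each hint weight $w<1/k$, and fix $f'$. The possible hint lists form a tree whose branches are executions within the budgets. A designated query contributes a factor at most $1+w$, and other direct queries carry no hints. A run of $k'$ gates contributes at most
$$\sum_{i\ge0}(k'w)^i=\frac1{1-k'w}\le(1-kw)^{-k'/k},$$
by Bernoulli's inequality. Induction from the leaves bounds the total weight by $(1+w)^T(1-kw)^{-W/k}$.

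On the other hand, the triples with a given $f$ have total weight $(1+2^nw)^{V(f)}$. Averaging over tables and setting $w=q\theta$ proves (4).

Both sides of (4) equal one at $\theta=0$, so comparing derivatives there gives $\mathbb EV\le q(T+W)$. Runs touch at most $W$ further tickets. Whether $u_i$ is a ticket is determined by $\mathcal F_i$, and $\xi_i$ then begins with $d$ zeros with probability $p$. Theorem 1 now gives (5). ∎

**Proof of Theorem 3.** The *date* of a header is the round in which it is first touched.

*Step 1: names and salts.* We exclude three events.

- Some $G(u_i)$ differs from $\xi_i$. This has probability at most $2M^22^{-\kappa}$.
- The name given by some $\xi_i$ equals the genesis name, an earlier name, or the parent field of one of $u_1,\dots,u_i$. This has probability at most $\sum_{i\le M}2i\,2^{-\kappa}\le2M^22^{-\kappa}$.
- An honest salt occurs in a string touched earlier. This has probability at most $M^22^{-\kappa}$.

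Names and Merkle roots are then unambiguous. Dates do not decrease along a chain, and an honest block is dated by the round in which it is found.

*Step 2: honest attempts.* The probability that some choice of the other header fields admits no ticket is at most $2^\ell(1-q)^{2^\nu}\le2^{-\kappa}$. An honest ideal run therefore returns a new ticket, except with probability $(M+1)2^{-\kappa}$. Theorem 1 applies to its lottery value.

For a digital trial, resample all entries whose string carries the new salt. The resampled table is uniform and independent of the salt. By part (a) of the Lemma, the earlier record changes with probability at most $2M2^{-\kappa}$. The original entries with this salt are independent of the resampled record. Up to this error, the trial thus gives a block with probability $pq$, independently of the past.

Summing the errors, the sequence of honest outcomes is within total variation distance $4M^22^{-\kappa}$ of independent trials with success probabilities $\eta p$ and $pq$. Call an honest block *lone* if it is the only honest block of its round. For independent trials, each round has a lone block with probability at least $\mu(1-\mu)=\gamma$.

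*Step 3: counting blocks.* Fix $0\le s<t\le R$ with $\tau=t-s-1\ge L$. Let $Y$ count the lone blocks of rounds $s+1,\dots,t-1$, and let $Z$ count the adversarial blocks dated $s,\dots,t$. Put $\theta=\varepsilon/4$. The Chernoff bound gives $Y>(1-\theta)\gamma\tau$, except with probability $e^{-\theta^2\gamma\tau/2}$.

Let $K$ count the tickets first touched by the adversary in rounds $s,\dots,t$. Apply (4) with its direct queries in these rounds designated and $W=R(W_h+W_a)$. Since $kq\theta\le\frac12$, we have $(1-kq\theta)^{-W/k}\le e^{2q\theta W}$. Its runs in these rounds add at most $W_a(\tau+2)$ tickets, and $\tau+2\le(1+\theta)\tau$. Hence
$$\mathbb E(1+\theta)^K\le e^{\theta A(\tau+2)}\le e^{\theta K_0},\qquad K_0=(1+\theta)(1-\varepsilon)\gamma\tau/p .$$
Markov's inequality gives $K<(1+\theta)K_0$, except with probability $e^{-\theta^2K_0/3}$.

Whether $u_i$ is one of these tickets is determined by $\mathcal F_i$. The number of winning values $\xi_i$ among the first $\lfloor(1+\theta)K_0\rfloor$ of them is therefore dominated by a binomial variable. So $Z<(1+\theta)^2pK_0$, except with a further probability $e^{-\theta^2pK_0/3}$.

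Since $(1+\theta)^3(1-4\theta)<1-\theta$, we obtain $Z<Y$. Also $pK_0\ge\gamma\tau/2$, so each of the three exceptional probabilities is at most $e^{-\varepsilon^2\gamma L/96}$. A union bound over $(s,t)$, together with Steps 1 and 2, shows that $Z<Y$ for all such pairs except with probability (6).

*Step 4: chains.* This is the pairing argument of [3]. Honest blocks of later rounds have greater heights, so a lone block is the only honest block at its height.

Suppose that property 1 fails for a block $B$. Let $r'\ge r$ be the first round in which an honest miner selects a chain $C'$ without $B$, and put $t=\max(r,r'-1)$. Some honest miner selects a chain $C$ containing $B$ in round $t$. Let $B_0$ be the last honest block common to $C$ and $C'$, counting the genesis block as honest with date $0$. Its date $s$ is less than $r-L$, because it precedes $B$. Thus $t-s-1\ge L$.

Every lone block of rounds $s+1,\dots,t-1$ is higher than $B_0$, and both chains reach its height. If they share their block at that height, this block is adversarial by the choice of $B_0$. If they differ there, at least one of the two blocks is adversarial. The adversarial blocks so obtained are distinct and descend from $B_0$, so their dates lie between $s$ and $t$. This gives $Z\ge Y$, a contradiction.

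If property 2 fails, take $t=r$ and let $B_0$ be the last honest block of the chain. The same pairing gives $Z\ge Y$. ∎

## References

[1] S. Nakamoto, *Bitcoin: a peer-to-peer electronic cash system* (2008).

[2] C. Dwork and M. Naor, *Pricing via processing or combatting junk mail*, CRYPTO 1992.

[3] J. Garay, A. Kiayias and N. Leonardos, *The Bitcoin backbone protocol: analysis and applications*, EUROCRYPT 2015.

[4] K. P. Kalinin and N. G. Berloff, *Blockchain platform with proof-of-work based on analog Hamiltonian optimisers*, arXiv:1802.10091.

[5] M. H. Amin *et al.*, *Blockchain with proof of quantum work*, arXiv:2503.14462.

[6] D. Singh *et al.*, *Proof-of-work consensus by quantum sampling*, arXiv:2305.19865.

[7] M. Fitzi, A. Kiayias, G. Panagiotakos and A. Russell, *Ofelimos: combinatorial optimization via proof-of-useful-work*, CRYPTO 2022.

[8] M. Barhoush and R. Movassagh, *Quantum Bitcoin: quantum work with classical verification*, arXiv:2612.36291.

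[9] T. Yamakawa and M. Zhandry, *Verifiable quantum advantage without structure*, FOCS 2022.

[10] S. Park and N. Spooner, *The superlinearity problem in post-quantum blockchains*, IACR ePrint 2022/1423.

[11] M. Bellare and P. Rogaway, *Random oracles are practical*, ACM CCS 1993.

[12] J. D. Biamonte, Phys. Rev. A **77**, 052331 (2008).

[13] J. Villain, J. Phys. C **10**, 4793 (1977).

[14] T. Baker, J. Gill and R. Solovay, SIAM J. Comput. **4**, 431 (1975).

[15] G. Papandreou and A. Yuille, *Perturb-and-MAP random fields*, ICCV 2011.

[16] A. Biryukov and D. Khovratovich, *Equihash*, NDSS 2016.

[17] D. A. Spielman, IEEE Trans. Inf. Theory **42**, 1723 (1996).

[18] E. Ben-Sasson and M. Sudan, SIAM J. Comput. **38**, 551 (2008).

[19] I. Dinur, *The PCP theorem by gap amplification*, J. ACM **54**(3), 12 (2007).

[20] R. B. Boppana, Inf. Process. Lett. **63**, 257 (1997).

[21] A. A. Razborov, *Bounded arithmetic and lower bounds in Boolean complexity*, in Feasible Mathematics II (1995).

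[22] J. Håstad, *Almost optimal lower bounds for small depth circuits*, STOC 1986.
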